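\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Rearrangement invariant spaces for type III algebras]{A submajorisation approach to rearrangement invariant spaces for type III algebras}
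\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a noncommutative version $E(\M)$ of every rearrangement invariant Banach function space $E$ on $(0,1)$, over any von Neumann algebra $\M$ with a faithful normal state. Up to absolute constants, the construction returns Haagerup's $L^p$-spaces, Labuschagne's Orlicz spaces and, for a trace, the spaces of Dodds, Dodds and de Pagter. The K\"othe dual of $E(\M)$ is $E'(\M)$, and all completely positive Markov maps act as contractions. For separable spaces with nontrivial Boyd indices, complex interpolation follows the classical formula. No single decreasing rearrangement can produce such a theory. We use instead a matrix form of Hardy--Littlewood--P\'olya submajorisation.
\end{abstract}

\maketitle

\tableofcontents

\section{Preliminaries}

Throughout, $\M$ is a von Neumann algebra of arbitrary type with identity $\I$ and a faithful normal state $\nu$. For Haagerup's $L^p$-spaces we follow \cite{Tp} and \cite{FK}. Thus $\A$ is the crossed product of $\M$ by the modular group of $\nu$, $\tau$ is its canonical trace, $\tA$ is the algebra of $\tau$-measurable operators, and $\mu_t$ denotes generalised singular values. The functional $\tr$ identifies $L^1(\M)\subset\tA$ with the predual of $\M$. The density $h\in L^1(\M)$ of $\nu$ is injective. For $x\in\M$ we put
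$$\widehat{x}=h^{1/2}xh^{1/2},\qquad \|x\|_\nu=\|xh^{1/2}\|_2=\nu(x^*x)^{1/2}.$$
Then $\tr(\widehat{x}y)=\tr(x\widehat{y})$, and $\widehat{\M_+}$ is dense in $L^1(\M)_+$. Matrices over $L^p(\M)$ are regarded as elements of $L^p(M_n(\M))$, with unnormalised traces. We have $\|X\|_1=t\mu_t(X)$ for $X\in L^1(\M)$ and $t>0$. If $X$ is self-adjoint, then
\begin{equation}\label{eq:plus}
\tr X_+=\max_{0\leq P\leq\I}\tr(XP)=\min_{Y\geq0,\;Y\geq X}\tr Y=\tau(\chi_{(1,\infty)}(X)).
\end{equation}

Two standard principles will be used repeatedly. The first is \emph{Douglas factorisation}: if $\Xi^*\Xi\leq R^*R$ for matrices over $\tA$, then $\Xi=CR$ for a contraction $C$ over $\A$. When $\Xi$ and $R$ have entries in $L^2(\M)$, the entries of $C$ may be taken in $\M$. In particular a matrix $\mat{\rho}{X}{X^*}{\sigma}$ over $L^1(\M)$ is positive if and only if $X=\xi^*\zeta$ with $\xi^*\xi\leq\rho$ and $\zeta^*\zeta\leq\sigma$. The analogous statement holds over $\M$. The second is the \emph{sandwich theorem}: if $p$ is sublinear on a real vector space, and $q\leq p$ is superadditive and positively homogeneous on a convex subcone, then some linear functional $L\leq p$ dominates $q$ on that cone.

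By an \emph{r.i.\ space} we mean a rearrangement invariant Banach function space $E$ on $(0,1)$ in the sense of \cite{BS}, so the Fatou property is included. Its K\"othe dual is $E'$, and $E''=E$. The space $E$ is separable precisely when its norm is absolutely continuous. In statements with numerical constants we assume that $E$ carries the usual norm if it equals $L^1(0,1)$ as a set. This affects only the constants. Let $\D$ be the cone of non-negative, non-increasing, integrable functions on $(0,1)$. For $f\in\D$ and $\lambda\geq0$ set
$$e_f(\lambda)=\int(f-\lambda)_+=\sup_t\Big(\int_0^tf-\lambda t\Big).$$
The inequality $e_f\leq e_g$ says that $f$ is submajorised by $g$, and it implies that $\|f\|_E\leq\|g\|_E$.

When $\nu$ is a trace, Dodds, Dodds and de Pagter \cite{DDP1,DDP2} developed a complete theory of the spaces $\{x:\mu(x)\in E\}$. Without a trace much less has been available. Kosaki \cite{Ko} obtained Haagerup's spaces from the couple $(\M,\M_*)$ by complex interpolation, but the real method does not reproduce them (see \cite[\S3]{PX}). Labuschagne \cite{L} constructed Orlicz spaces inside $\tA$; other type III Orlicz spaces appear in \cite{Be,Kos}. He showed that his embedding can only ever yield Orlicz spaces \cite[Theorem 2.14]{L}, and proposed a modified $K$-method as a route to general r.i.\ spaces \cite[\S4.3]{L}. We shall see in Remark \ref{rem:nogo} that this method does not return $L^2(\M)$. Labuschagne and Majewski \cite{LM} extended Markov maps to a class of the Orlicz spaces, under a condition that forces commutation with the modular group. We know of no earlier construction for general $E$ that contains Haagerup's spaces and has a duality theory. Our main result provides one.

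\begin{theorem}\label{main}
Definition \ref{def:space} assigns to every r.i.\ space $E$ a Banach space $E(\M)=E(\M,\nu)$, with $\widehat{\M}\subset E(\M)\subset L^1(\M)$, such that the following hold.
\begin{enumerate}
\item For every $X\in L^1(\M)$, with infinite values allowed,
$$\tfrac14\|X\|_E\leq\sup\{|\tr(Xy)|:y\in\M,\ \|\widehat{y}\|_{E'}\leq1\}\leq16\|X\|_E.$$
If $E$ is separable then $E(\M)^*\cong E'(\M)$. If $E$ is reflexive then so is $E(\M)$.
\item Up to absolute constants, $E(\M)$ is Haagerup's space when $E=L^p$, Labuschagne's space when $E$ is an Orlicz space, and the space of Dodds, Dodds and de Pagter when $\nu$ is a trace.
\item Let $\N$ be a von Neumann algebra with a faithful normal state $\omega$. Let $S:\N\to\M$ be normal and completely positive, with $S(\I)\leq\I$ and $\nu\circ S\leq\omega$. Then its preadjoint is a contraction from $E(\M,\nu)$ to $E(\N,\omega)$.
\item If $E_0$ and $E_1$ have Boyd indices in $(0,1)$ and one of them is separable, then $[E_0(\M),E_1(\M)]_\theta=(E_0^{1-\theta}E_1^\theta)(\M)$ for $0<\theta<1$, with equivalent norms.
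\end{enumerate}
\end{theorem}

Parts (1) and (3) are proved in Section \ref{sec:dual}, part (2) in Section \ref{sec:compare}, and part (4) in Section \ref{sec:interp}. Several of the ideas have precedents. The case $n=1$ of Definition \ref{def:maj} is the hockey-stick divergence, on which the quantum $f$-divergences of \cite{HT} are built. Our square function condition on truncations is in the spirit of the interpolation method of Gustavsson and Peetre \cite{GP}. Descriptions of $L^p$-norms through weighted sums of simpler norms go back to the Pusz--Woronowicz formula \cite{PW}, and are central in the work of Junge and Parcet \cite{JP}. The exchange of levels and weights in Proposition \ref{prop:converse} is modelled on the duality of Krein strings \cite{KK}. No results from these five papers are needed below.

\section{Submajorisation without a trace}

Classically $x\geq0$ is submajorised by $f$ when $\int(x-\lambda)_+\leq e_f(\lambda)$ at each level $\lambda$. We shall test finitely many levels simultaneously. Write $s\wedge t=\min(s,t)$, and recall that $[\lambda_i\wedge\lambda_j]$ is a positive matrix whenever all $\lambda_i\geq0$.

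\begin{definition}\label{def:maj}
For $\rho\in L^1(\M)_+$, $\lambda\in[0,\infty)^n$ and $\pi\in(0,\infty)^n$ put
$$I_{\lambda,\pi}(\rho)=\tr\Big(\big[\sqrt{\pi_i\pi_j}\,\big(\rho-(\lambda_i\wedge\lambda_j)h\big)\big]_{i,j=1}^n\Big)_+.$$
Given $f\in\D$, we write $\rho\prec f$ if $I_{\lambda,\pi}(\rho)\leq\sum_i\pi_ie_f(\lambda_i)$ for all $n$, $\lambda$ and $\pi$.
\end{definition}

\begin{lemma}\label{lem:Y}
We have $\rho\prec f$ if and only if, for all $\lambda\in[0,\infty)^n$ and $\varepsilon>0$, there is a positive $Y\in M_n(L^1(\M))$ with $Y\geq[\rho-(\lambda_i\wedge\lambda_j)h]$ and $\tr Y_{ii}\leq e_f(\lambda_i)+\varepsilon$ for each $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:plus}, $I_{\lambda,\pi}(\rho)$ is the minimum of $\sum\pi_i\tr Y_{ii}$ over positive $Y\geq[\rho-(\lambda_i\wedge\lambda_j)h]$. This gives sufficiency. For necessity, note that the vectors dominating some $(\tr Y_{ii})_i$ form an upward closed convex subset of $[0,\infty)^n$. If $(e_f(\lambda_i))_i$ lies outside its closure, the two are strictly separated by some $\pi\geq0$. We may increase $\pi$ slightly so that all $\pi_i>0$, and then $\rho\prec f$ fails.
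\end{proof}

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item Let $\rho\prec f$. Then $\tr\rho\leq\int f$, and $c\rho\prec cf$ for $c\geq0$. Also $\sigma\prec g$ whenever $0\leq\sigma\leq\rho$ and $e_f\leq e_g$. The set $\{\rho:\rho\prec f\}$ is closed in $L^1(\M)$.
\item If $\rho_1\prec f_1$ and $\rho_2\prec f_2$, then $\rho_1+\rho_2\prec f_1+f_2$.
\item If $T$ is the preadjoint of a map $S$ as in Theorem \ref{main}(3), then $\rho\prec f$ implies $T\rho\prec f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate from the definition and \eqref{eq:plus}.

For (2) let $f=f_1+f_2$. As $f_1$ and $f_2$ are both non-increasing, the rule $u(0)=0$, $u(f(t))=f_1(t)$ defines a non-decreasing $1$-Lipschitz function. Extend it to $[0,\infty)$ with these properties, and put $v(s)=s-u(s)$. Both $u$ and $v$ are non-decreasing, so
$$\lambda_i\wedge\lambda_j=u(\lambda_i)\wedge u(\lambda_j)+v(\lambda_i)\wedge v(\lambda_j),\qquad e_f(\lambda_i)=e_{f_1}(u(\lambda_i))+e_{f_2}(v(\lambda_i)).$$
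The claim now follows from the subadditivity of $X\mapsto\tr X_+$.

For (3) let $k$ be the density of $\omega$, so that $Th\leq k$. If $Y$ is as in Lemma \ref{lem:Y}, then $[TY_{ij}]$ is positive and dominates $[T\rho-(\lambda_i\wedge\lambda_j)k]$. Moreover $\tr TY_{ii}\leq\tr Y_{ii}$.
\end{proof}

We next relate $\prec$ to families of truncations. A \emph{path} is a linear map $w:L^2(0,\infty)\to\M$ such that $\sum_kw(u_k)w(u_k)^*\leq\I$ for every finite orthonormal family $(u_k)$. We write $w_\lambda=w(\chi_{(0,\lambda)})$. The set of paths is compact in the topology of pointwise $\sigma$-weak convergence.

Expanding in an orthonormal basis shows that $[w(u_i)^*w(u_j)]\leq[\langle u_j,u_i\rangle]$ for any finite family $(u_i)$. Hence the composition of a path with a contraction of $L^2(0,\infty)$ is again a path, and
\begin{equation}\label{eq:gram}
[w_{\lambda_i}^*w_{\lambda_j}]\leq[\lambda_i\wedge\lambda_j].
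\end{equation}
If $0=\lambda_0\leq\lambda_1\leq\dots\leq\lambda_n$, then
\begin{equation}\label{eq:incr}
w_{\lambda_k}-w_{\lambda_{k-1}}=(\lambda_k-\lambda_{k-1})^{1/2}v_k\quad\mbox{with}\quad\sum_kv_kv_k^*\leq\I.
\end{equation}
Conversely, for strictly increasing $\lambda_k$, any such row $(v_k)$ arises from a path. Indeed, take $w(u)=\sum\langle u,u_k\rangle v_k$, where $u_k$ is the normalised indicator of $(\lambda_{k-1},\lambda_k)$.

We say that $w$ is an \emph{$f$-path for} $\xi\in L^2(\M)$ if
$$\|\xi-w_\lambda h^{1/2}\|_2^2\leq e_f(\lambda)\qquad\mbox{for all }\lambda\geq0.$$

\begin{proposition}\label{prop:path}
Let $\xi\in L^2(\M)$ and $f\in\D$. If $\xi^*\xi\prec f$, then $\xi$ has an $f$-path. If $\xi$ has an $f$-path, then $\xi^*\xi\prec2f$.
\end{proposition}

\begin{proof}
Let $\Xi$ be the row $(\xi,\dots,\xi)$ of length $n$. Suppose that $\xi^*\xi\prec f$. Fix $0=\lambda_0<\lambda_1<\dots<\lambda_n$ and $\varepsilon>0$, and take $Y$ from Lemma \ref{lem:Y}. Let $V_{ki}=(\lambda_k-\lambda_{k-1})^{1/2}$ for $k\leq i$ and $V_{ki}=0$ otherwise, so that $V^*V=[\lambda_i\wedge\lambda_j]$. Then $\Xi^*\Xi\leq V^*V\otimes h+Y$. Douglas factorisation gives rows $v$ and $c$ over $\M$ with $vv^*+cc^*\leq\I$ and
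$$\Xi=v(V\otimes h^{1/2})+cY^{1/2}.$$
The path $w$ determined by $v$ therefore satisfies
$$\|\xi-w_{\lambda_i}h^{1/2}\|_2^2\leq\tr Y_{ii}\leq e_f(\lambda_i)+\varepsilon\qquad(1\leq i\leq n).$$
These are closed conditions on $w$. By compactness there is a path with the required bound for all $\lambda>0$, and by continuity it holds at $\lambda=0$ too.

Conversely let $w$ be an $f$-path for $\xi$, and let $\lambda\in[0,\infty)^n$. Write $\Xi=B+H$, where $B_i=w_{\lambda_i/2}h^{1/2}$. By \eqref{eq:gram},
$$\Xi^*\Xi\leq2B^*B+2H^*H\leq[(\lambda_i\wedge\lambda_j)h]+2H^*H.$$
Since $2\|H_i\|_2^2\leq2e_f(\lambda_i/2)=e_{2f}(\lambda_i)$, Lemma \ref{lem:Y} applies with $Y=2H^*H$.
\end{proof}

For instance, let $0\leq x\leq R\I$ with $R>0$. The path with $w_\lambda=(\lambda\wedge R)R^{-1}x^{1/2}$ shows that
\begin{equation}\label{eq:bdd}
\widehat{x}\prec2R\,\chi_{(0,\nu(x)/R)}.
\end{equation}
The next lemma produces a majorant from any finite family of truncations.

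\begin{lemma}\label{lem:finite}
Let $0=\kappa_0<\dots<\kappa_n$ and $\sum_{i=1}^nv_iv_i^*\leq\I$. Put
$$b_k=\sum_{i\leq k}(\kappa_i-\kappa_{i-1})^{1/2}v_i,\qquad b=b_n,\qquad\delta_k=\|b-b_k\|_\nu^2\qquad(0\leq k\leq n).$$
Define $g\in\D$ by $\int_0^tg=\min_k(\delta_k+t\kappa_k)$ for $0\leq t\leq1$. Then $g\leq\kappa_n$, $e_g(\kappa_k)\leq\delta_k$ for all $k$, and $\widehat{b^*b}\prec4g$.
\end{lemma}

\begin{proof}
The function $K(t)=\min_k(\delta_k+t\kappa_k)$ is concave on $[0,\infty)$, with $K(0)=0$ and $K(t)=\delta_0$ for large $t$. Its derivative $G$ is a step function on $(0,\infty)$ that extends $g$. Let $J\subset\{\kappa_0,\dots,\kappa_n\}$ be the set of values of $G$, and note that $0\in J$. The function
$$e_G(\lambda)=\int_0^\infty(G-\lambda)_+=\sup_{t\geq0}(K(t)-\lambda t)$$
satisfies $e_G(\kappa_k)\leq\delta_k$, with equality when $\kappa_k\in J$. It is affine between consecutive points of $J$, and it vanishes from $\max J$ onwards. This proves the first two claims.

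Compose the path determined by $(v_i)$ with the orthogonal projection onto the span of $\{\chi_{(0,\kappa)}:\kappa\in J\}$. The resulting path $w$ has $w_{\kappa_k}=b_k$ for $\kappa_k\in J$. It is affine between these points and constant after the last. By convexity $\|b-w_\lambda\|_\nu^2\leq e_G(\lambda)$ for all $\lambda$.

Finally $\|b_k\|^2\leq\kappa_k$, so $\delta_0\leq2\delta_k+2\kappa_k$ for every $k$. Thus $K\leq2K(1)$ everywhere, which gives $e_G\leq e_{2g}$. So $w$ is a $2g$-path for $bh^{1/2}$, and Proposition \ref{prop:path} applies.
\end{proof}

\section{Rearrangement invariant spaces for $\sigma$-finite algebras}\label{sec:dual}

\begin{definition}\label{def:space}
Let $E$ be an r.i.\ space. For $\rho\in L^1(\M)_+$ put
$$\|\rho\|_E=\inf\{\|f\|_E:f\in\D,\ \rho\prec f\}.$$
For arbitrary $X\in L^1(\M)$ put
$$\|X\|_E=\inf\Big\{\tfrac12(\|\rho\|_E+\|\sigma\|_E):\mat{\rho}{X}{X^*}{\sigma}\geq0\Big\}.$$
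We define $E(\M)=\{X\in L^1(\M):\|X\|_E<\infty\}$.
\end{definition}

By Proposition \ref{prop:basic} the first quantity is monotone and sublinear. The two quantities agree for $X\geq0$, because positivity of the matrix gives $2X\leq\rho+\sigma$. Factorising and rescaling, we also have
\begin{equation}\label{eq:fact}
\|X\|_E=\inf\{\|\xi^*\xi\|_E^{1/2}\|\zeta^*\zeta\|_E^{1/2}:X=\xi^*\zeta,\ \xi,\zeta\in L^2(\M)\}.
\end{equation}
It follows that $\|\cdot\|_E$ is a norm on $E(\M)$ which dominates a multiple of $\|\cdot\|_1$. By \eqref{eq:bdd} the space contains $\widehat{\M}$. Proposition \ref{prop:basic}(3) and the positivity of $T$ on $2\times2$ matrices give Theorem \ref{main}(3). Completeness will come from duality, to which we now turn.

\subsection{The positive cone}

We begin with the analogue of the Hardy--Littlewood inequality.

\begin{proposition}\label{prop:holder}
If $\rho\prec f$, $y\in\M_+$ and $\widehat{y}\prec g$, then $\tr(\rho y)\leq2\int fg$.
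\end{proposition}

\begin{proof}
Assume that $\int fg<\infty$, and fix $0<r<1$. On each interval $(r^k,r^{k-1}]$ replace $f$ by $\lambda_k=f(r^k)$ and $g$ by $\kappa_k=g(r^k)$. This increases both functions, and increases $\int fg$ by a factor of at most $1/r$. It therefore suffices to treat such step functions. Put $\lambda_0=\kappa_0=0$.

Let $\xi=\rho^{1/2}$ and $b=y^{1/2}$. Choose an $f$-path $w$ for $\xi$ and a $g$-path $w'$ for $bh^{1/2}$, and set
$$a_k=w_{\lambda_k},\qquad b_k=w'_{\kappa_k},\qquad\eta_k=\xi-a_kh^{1/2},\qquad T_k=\eta_k(b-b_k)^*.$$
Then $\|T_0\|_2^2=\tr(\rho y)$. Summation by parts gives
$$T_0-T_n=\sum_{k=1}^n(a_k-a_{k-1})\big((b-b_{k-1})h^{1/2}\big)^*+\Big(\sum_{k=1}^n(b_k-b_{k-1})\eta_k^*\Big)^*.$$
By \eqref{eq:incr} each sum is a contractive row applied to a column over $L^2(\M)$. Therefore
$$\|T_0-T_n\|_2^2\leq2\sum_{k=1}^n\Big((\lambda_k-\lambda_{k-1})e_g(\kappa_{k-1})+(\kappa_k-\kappa_{k-1})e_f(\lambda_k)\Big).$$
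Write the last sum as an integral over $(0,1)$, and consider a point of $(r^j,r^{j-1}]$. There the terms with $k>j$ vanish, and for $k\leq j$ the $k$-th term equals
$$(\lambda_j-\lambda_{k-1})(\kappa_j-\kappa_{k-1})-(\lambda_j-\lambda_k)(\kappa_j-\kappa_k).$$
The integrand is thus at most $\lambda_j\kappa_j$, and so $\|T_0-T_n\|_2^2\leq2\int fg$.

Finally $\|T_n\|_2\leq e_f(\lambda_n)^{1/2}(\|b\|+\kappa_n^{1/2})$. This tends to $0$, because $e_f(\lambda_n)\leq\int_0^{r^n}f$ and $\kappa_ne_f(\lambda_n)\leq\int_0^{r^n}fg$.
\end{proof}

The converse is the central step of the paper.

\begin{proposition}\label{prop:converse}
Let $\rho\in L^1(\M)_+$. Suppose that $\tr(\rho y)\leq\|g\|_{E'}$ whenever $y\in\M_+$, $g\in\D$ is bounded, and $\widehat{y}\prec g$. Then $\|\rho\|_E\leq4$.
\end{proposition}

\begin{proof}
\textbf{Case 1: $E\neq L^1$.} For bounded $g\in\D$ put
$$\Lambda(g)=\sup\{\tr(\rho y):y\in\M_+,\ \widehat{y}\prec g\}.$$
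By Proposition \ref{prop:basic} this is superadditive and positively homogeneous, and by hypothesis $\Lambda\leq\|\cdot\|_{E'}$. The sandwich theorem gives a linear functional $L\leq\|\cdot\|_{E'}$ on real $L^\infty(0,1)$ which dominates $\Lambda$. Since $E'\neq L^\infty$, we have $\|\chi_A\|_{E'}\to0$ as the measure of $A$ tends to $0$. Hence $L$ is integration against a function in the unit ball of $E''=E$. Let $f$ be the decreasing rearrangement of its modulus. Then $\|f\|_E\leq1$, and $\Lambda(g)\leq\int fg$ for all bounded $g\in\D$. We show that $\rho\prec4f$.

Fix $\lambda$ and $\pi$, ordered so that $0=\lambda_0\leq\lambda_1\leq\dots\leq\lambda_n$. Let $Z$ be the matrix in Definition \ref{def:maj}, and let $0\leq P\leq\I$ in $M_n(\M)$. Denote the columns of $P^{1/2}$ by $V_i$, and put $B_k=\sum_{i\leq k}\sqrt{\pi_i}\,V_i$ and $B=B_n$. Since $\lambda_i\wedge\lambda_j=\sum_{k\leq i\wedge j}(\lambda_k-\lambda_{k-1})$, we have
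$$\tr(ZP)=\tr(\rho B^*B)-\sum_{k=1}^n(\lambda_k-\lambda_{k-1})\,\nu(|B-B_{k-1}|^2).$$
Let $B=Ub$ be the polar decomposition of the column $B$. Apply Lemma \ref{lem:finite} with $v_i=U^*V_i$ and $\kappa_k=\pi_1+\dots+\pi_k$. Here $b_k=U^*B_k$, so $\delta_k\leq\nu(|B-B_k|^2)$. The resulting function $g\leq\kappa_n$ satisfies $\tr(\rho B^*B)\leq\Lambda(4g)\leq\int4fg$. Therefore
$$\tr(ZP)\leq\int4fg-\sum_k(\lambda_k-\lambda_{k-1})e_g(\kappa_{k-1}).$$
Young's inequality for the function $s\mapsto\sum\pi_k(s-\lambda_k)_+$ reads
$$st\leq\sum_k\pi_k(s-\lambda_k)_++\sum_k(\lambda_k-\lambda_{k-1})(t-\kappa_{k-1})_+\qquad(s\geq0,\ 0\leq t\leq\kappa_n).$$
Putting $s=4f$ and $t=g$ and integrating, we get $\tr(ZP)\leq\sum\pi_ke_{4f}(\lambda_k)$. Now maximise over $P$.

\textbf{Case 2: $E=L^1$.} The hypothesis and \eqref{eq:bdd} give $\tr\rho\leq2$. Let $\varepsilon>0$ and $\rho_0=\rho$. Recursively choose $x_k\in\M_+$ with $\|\rho_k-\widehat{x_k}\|_1\leq2^{-k}\varepsilon$, and put $\rho_{k+1}=(\rho_k-\widehat{x_k})_+$. Then $\rho\leq\sum\widehat{x_k}$ and $\sum\nu(x_k)\leq2+4\varepsilon$. By \eqref{eq:bdd} we have $\widehat{x_k}\prec f_k$ with $\int f_k=2\nu(x_k)$. Proposition \ref{prop:basic} gives $\rho\prec\sum f_k$, and so $\|\rho\|_E\leq4+8\varepsilon$.
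\end{proof}

\subsection{K\"othe duality}

Call $b\in\M$ an \emph{$E$-test} if $\widehat{b^*b}\prec g$ for some bounded $g\in\D$ with $\|g\|_E\leq1$. For $X\in L^1(\M)$ put
$$\|X\|_E^\circ=\sup\{|\tr(Xa^*b)|:a,b\mbox{ are $E'$-tests}\}.$$

\begin{lemma}\label{lem:approx}
Let $\|X\|_E<1$. There are $E$-tests $a_R,b_R$ such that $8\,\widehat{a_R^*b_R}\to X$ in $L^1(\M)$ as $R\to\infty$. If $E$ is separable, the convergence also holds in $E(\M)$.
\end{lemma}

\begin{proof}
By \eqref{eq:fact} write $X=\xi^*\zeta$, where $\xi^*\xi\prec f$, $\zeta^*\zeta\prec g$ and $\|f\|_E,\|g\|_E\leq1$. Let $w$ be an $f$-path for $\xi$, so that $w_Rh^{1/2}\to\xi$ in $L^2(\M)$.

Let $f_R$ be obtained by averaging $f$ over the interval where $f>R$. It is bounded, $\|f_R\|_E\leq1$, and $e_{f_R}=e_f$ on $[0,R]$. For $\lambda\leq R$ we have $\|w_R-w_\lambda\|_\nu^2\leq4e_f(\lambda)\leq e_{4f_R}(\lambda)$. Hence $\lambda\mapsto w_{\lambda\wedge R}$ is a $4f_R$-path for $w_Rh^{1/2}$, and $a_R=w_R/\sqrt8$ is an $E$-test.

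Also $\lambda\mapsto w_{R+\lambda}-w_R$ is an $(f-R)_+$-path for $\eta_R=\xi-w_Rh^{1/2}$. So $\|\eta_R^*\eta_R\|_E\leq2\|(f-R)_+\|_E$, which tends to $0$ when $E$ is separable. Treat $\zeta$ in the same way, obtaining $w'_R$, $b_R$ and $\eta'_R$. Then
$$X-8\,\widehat{a_R^*b_R}=\eta_R^*\zeta+(w_Rh^{1/2})^*\eta_R',$$
and both claims follow, the second by \eqref{eq:fact}.
\end{proof}

\begin{theorem}\label{thm:kothe}
For $X\in L^1(\M)$ and $y\in\M$ we have
$$\tfrac14\|X\|_E\leq\|X\|^\circ_E\leq2\|X\|_E\qquad\mbox{and}\qquad|\tr(Xy)|\leq16\|X\|_E\|\widehat{y}\|_{E'}.$$
\end{theorem}

\begin{proof}
If $X=\xi^*\zeta$, then $|\tr(Xa^*b)|\leq\|\xi b^*\|_2\|\zeta a^*\|_2$. Proposition \ref{prop:holder} and \eqref{eq:fact} therefore give $\|X\|_E^\circ\leq2\|X\|_E$. Now let $\|X\|_E<1$, and apply this inequality for $E'$ to the tests of Lemma \ref{lem:approx}. We obtain
$$|\tr(Xy)|=\lim_R8\,|\tr(\widehat{y}\,a_R^*b_R)|\leq16\|\widehat{y}\|_{E'}.$$

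It remains to show that $\|X\|_E^\circ\leq1$ implies $\|X\|_E\leq4$. For self-adjoint $y\in\M$ let $p(y)$ be the infimum of $\|g\|_{E'}$ over all bounded $g\in\D$ such that $\widehat{z}\prec g$ for some $z\in\M_+$ with $z\geq y$. This functional is finite and sublinear, and for $y\geq0$ one may take $z=y$. For $y_1,y_2\in\M_+$ put
$$q(y_1,y_2)=\sup\Big\{2\re\tr(Xy):\mat{y_2}{y}{y^*}{y_1}\geq0\Big\}.$$
Then $q$ is non-negative, superadditive and positively homogeneous. Each $y$ occurring here factors as $a^*b$ with $a^*a\leq y_2$ and $b^*b\leq y_1$. Hence
$$q(y_1,y_2)\leq2\sqrt{p(y_1)p(y_2)}\leq p(y_1)+p(y_2).$$
The sandwich theorem gives linear functionals $\omega_1,\omega_2\leq p$, necessarily positive, with $q(y_1,y_2)\leq\omega_1(y_1)+\omega_2(y_2)$. Consequently
$$\mat{y_2}{y}{y^*}{y_1}\mapsto\omega_1(y_1)+\omega_2(y_2)+2\re\tr(Xy)$$
defines a positive functional on $M_2(\M)$. Its normal part is positive too. If $\rho_i$ is the density of the normal part of $\omega_i$, this says that $\mat{\rho_1}{X}{X^*}{\rho_2}\geq0$. Since $\tr(\rho_iy)\leq\omega_i(y)\leq p(y)$ for $y\geq0$, Proposition \ref{prop:converse} gives $\|\rho_i\|_E\leq4$.
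\end{proof}

As $\|\widehat{a^*b}\|_{E'}\leq1$ for $E'$-tests $a$ and $b$, the inequalities in Theorem \ref{main}(1) follow. The rest of that statement is contained in the next result.

\begin{corollary}\label{cor:dual}
The space $E(\M)$ is complete. If $E$ is separable, then $\widehat{\M}$ is dense in $E(\M)$, and the pairing $\langle Y,\widehat{x}\rangle=\tr(Yx)$ identifies $E'(\M)$ isomorphically with $E(\M)^*$. If $E$ is reflexive, so is $E(\M)$.
\end{corollary}

\begin{proof}
The equivalent norm $\|\cdot\|_E^\circ$ is lower semicontinuous on $L^1(\M)$ and dominates a multiple of $\|\cdot\|_1$. It is therefore complete.

Let $E$ be separable. Density follows from Lemma \ref{lem:approx}. By Theorem \ref{thm:kothe} for $E'$, each $Y\in E'(\M)$ defines a functional of norm between $\frac14\|Y\|_{E'}$ and $16\|Y\|_{E'}$. Conversely let $F\in E(\M)^*$. If projections $p_\alpha$ decrease to $0$, then \eqref{eq:bdd} gives $\|\widehat{p_\alpha}\|_E\leq2\|\chi_{(0,\nu(p_\alpha))}\|_E\to0$. Hence the bounded functional $x\mapsto F(\widehat{x})$ is normal. Its density lies in $E'(\M)$ by the same theorem.

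If $E$ is reflexive, then $E$ and $E'$ are both separable. The two resulting pairings agree on $\widehat{\M}\times\widehat{\M}$, and hence everywhere. So $E(\M)$ is reflexive.
\end{proof}

\section{The tracial setting and Orlicz spaces}\label{sec:compare}

\subsection{Traces}

Suppose that $\nu$ is a trace. Then $x\mapsto xh$ identifies the tracial space $L^1(\M,\nu)$ with $L^1(\M)$. We write $x^\downarrow\in\D$ for the singular value function of $x$ with respect to $\nu$.

\begin{proposition}\label{prop:trace}
For $x\in L^1(\M,\nu)$ we have $\|x^\downarrow\|_E\leq\|xh\|_E\leq2\|x^\downarrow\|_E$.
\end{proposition}

\begin{proof}
First let $x\geq0$. If $xh\prec f$, the case $n=1$ of Definition \ref{def:maj} gives $e_{x^\downarrow}\leq e_f$. For the other direction, let $w(u)$ be the function $s\mapsto s^{-1/2}\int_0^su$ evaluated at $x$, with value $0$ at $s=0$. By Bessel's inequality $w$ is a path. Moreover
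$$(x^{1/2}-w_\lambda)^2=x^{-1}(x-\lambda)_+^2\leq(x-\lambda)_+.$$
Hence $xh\prec2x^\downarrow$ by Proposition \ref{prop:path}.

For general $x$, the upper bound follows from $\mat{|x^*|}{x}{x^*}{|x|}\geq0$. For the lower bound, note that if $x=a^*b$ then $x^\downarrow$ is submajorised by $a^\downarrow b^\downarrow\leq\frac12((a^*a)^\downarrow+(b^*b)^\downarrow)$ \cite[Theorem 4.2]{FK}.
\end{proof}

\subsection{Orlicz spaces}

Let $\psi:[0,\infty)\to[0,\infty]$ be an Orlicz function as in \cite{L}. That is, $\psi$ is convex and lower semicontinuous, $\psi(0)=0$, and $\psi$ is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. Let $\psi^*$ be the complementary function, and put
$$\psi^{-1}(u)=\sup\{s:\psi(s)\leq u\},\qquad\gamma_\psi(t)=t\,\psi^{-1}(1/t),\qquad G_\psi=\gamma_\psi(h)^{1/2}.$$
The function $\gamma_\psi$ is positive, continuous and non-decreasing on $(0,\infty)$. We have $\gamma_\psi(t)\gamma_{\psi^*}(t)\leq2t$ by \cite[4.8.16]{BS}. For a state, Labuschagne's space \cite[Definition 3.4]{L} is
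$$\mathcal{L}^\psi=\{a\in\tA:G_\psi aG_\psi\in L^1(\M)\},$$
with the quasi-norm $\mu_1$. When $\psi$ is the Orlicz function of $L^p$, $1\leq p\leq\infty$, this is Haagerup's $L^p(\M)$ and $\mu_1$ is its norm \cite[Remark 3.12]{L}. We write $\|\cdot\|_\psi$ for the Luxemburg norm.

For self-adjoint $a\in\tA$ put $\ind(a)=\tau(\chi_{(0,\infty)}(a))$. If $a\leq b$ with $b\geq0$, then $\chi_{(0,\infty)}(a)$ has trivial meet with the kernel projection of $b$. So $\ind(a)$ is the least trace of the support of such a $b$. It follows that $\ind$ is monotone and subadditive, and that $\ind(c^*ac)\leq\ind(a)$. The inequality
$$\ind(a-\varepsilon\I)\leq\ind(a_k)+\ind(a-a_k-\varepsilon\I)$$
shows that $\ind$ is lower semicontinuous for convergence in measure.

\begin{lemma}\label{lem:ind}
If $\rho\prec f$, then $\ind(\rho-2\gamma_\psi(h))\leq\int\psi(f)$.
\end{lemma}

\begin{proof}
First let $\psi(s)=\sum\pi_i(s-\lambda_i)_+$, and let $Z$ be the matrix in Definition \ref{def:maj}. By \eqref{eq:plus}, $\ind(Z-\I)=I_{\lambda,\pi}(\rho)\leq\int\psi(f)$. For $t>0$ put $\ell=\psi^{-1}(1/t)$ and $m=\sum_{\lambda_i\leq\ell}\pi_i$. Then $1/t=\psi(\ell)\leq\ell m$, so $1/m\leq t\ell=\gamma_\psi(t)$. Let $c_i(t)=\sqrt{\pi_i}/m$ if $\lambda_i\leq\ell$, and $c_i(t)=0$ otherwise. These are bounded Borel functions of $t$ satisfying
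$$\sum_i\sqrt{\pi_i}\,c_i=1,\qquad\sum_ic_i^2=\frac1m,\qquad\sum_{i,j}\sqrt{\pi_i\pi_j}\,(\lambda_i\wedge\lambda_j)c_ic_j\leq\ell.$$
For the column $c=(c_i(h))$ we thus have $c^*(Z-\I)c\geq\rho-2\gamma_\psi(h)$, which proves the claim.

A general $\psi$ is the increasing limit of functions $\psi_k$ of the above form. The functions $\gamma_{\psi_k}$, extended continuously to $0$, decrease to $\gamma_\psi$. By Dini's theorem they do so locally uniformly on $[0,\infty)$. Hence $\gamma_{\psi_k}(h)\to\gamma_\psi(h)$ in measure, and lower semicontinuity completes the proof.
\end{proof}

\begin{lemma}\label{lem:beta}
If $\xi^*\xi\prec f$ and $\|f\|_\psi\leq1$, then $\xi=\beta G_\psi$ for some $\beta\in\tA$ with $\mu_{1/2}(\beta)\leq2$.
\end{lemma}

\begin{proof}
Write $G=G_\psi$ and $q_t=\chi_{(-\infty,0]}(\xi^*\xi-tG^2)$. For $t\geq2$, Lemma \ref{lem:ind} applied to $2\xi^*\xi/t\prec2f/t$ gives
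$$\tau(\I-q_t)\leq\int\psi(2f/t)\leq2/t.$$
For a projection $q$, let $r(q)$ be the range projection of $Gq$. The operator $G(\I-r(q))$ has right support $\I-r(q)$, since $G$ is injective, and its range is orthogonal to $q$. So $\tau(\I-r(q))\leq\tau(\I-q)$.

The projections $p_k=\bigwedge_{j\geq k}q_{2^j}$ increase, and $\tau(\I-p_k)\to0$. Since $|\xi p_k|^2\leq2^k|Gp_k|^2$, there are $\beta_k\in\A$ with $\xi p_k=\beta_kGp_k$. For $l\geq k$ we have $(\beta_l-\beta_k)r(p_k)=0$. Thus $(\beta_k)$ converges in measure to some $\beta\in\tA$, and $\xi=\beta G$.

Finally $|\beta Gq_4|^2\leq4|Gq_4|^2$, so $\|\beta r(q_4)\|\leq2$. As $\tau(\I-r(q_4))\leq\frac12$, this gives $\mu_{1/2}(\beta)\leq2$.
\end{proof}

\begin{theorem}\label{thm:orlicz}
Let $E=L^\psi(0,1)$ with the Luxemburg norm. The map $a\mapsto X=G_\psi aG_\psi$ is a bijection from $\mathcal{L}^\psi$ onto $E(\M)$, and
$$\tfrac14\mu_1(a)\leq\|X\|_E\leq96\,\mu_1(a).$$
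\end{theorem}

\begin{proof}
The map is injective because $G=G_\psi$ is. Let $\|X\|_E<1$. By \eqref{eq:fact} and Lemma \ref{lem:beta} we may write $X=G\beta_1^*\beta_2G$ with $\mu_{1/2}(\beta_i)\leq2$. Hence $a=\beta_1^*\beta_2$ lies in $\mathcal{L}^\psi$, and $\mu_1(a)\leq4$.

Conversely let $a\in\mathcal{L}^\psi$, and let $b$ be an $E'$-test. The norm of $E'$ is the Orlicz norm for $\psi^*$, which dominates $\|\cdot\|_{\psi^*}$ \cite[4.8.14]{BS}. By Lemma \ref{lem:beta}, $bh^{1/2}=\beta G_{\psi^*}$ with $\mu_1(\beta)\leq2$. Now $G_{\psi^*}G=mh^{1/2}$ for a function $m$ of $h$ with $\|m\|\leq\sqrt2$. Thus $bGh^{1/2}=\beta mh^{1/2}$, so that $bG=\beta m$ and $\mu_1(bG)\leq\sqrt8$. For two $E'$-tests $b_1,b_2$ it follows that
$$|\tr(Xb_2^*b_1)|\leq\|b_1Xb_2^*\|_1=3\mu_3\big((b_1G)a(b_2G)^*\big)\leq24\,\mu_1(a).$$
Now apply Theorem \ref{thm:kothe}.
\end{proof}

This completes the proof of Theorem \ref{main}(2). Note that the map above is the usual symmetric embedding $a\mapsto h^{1/(2p')}ah^{1/(2p')}$ when $E=L^p$ and $p'$ is the conjugate index.

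\begin{remark}\label{rem:nogo}
No single function can serve as the decreasing rearrangement of $X$. Let $\M=M_N(\mathbb{C})$, and let $\nu$ have a diagonal density matrix $D$ whose entries $d_k$ are proportional to $4^{-k}$. Put $v=(d_k^{-1/4})_k$ and $x=vv^*$. The Haagerup norm of $x$ is then
$$\|h^{1/4}xh^{1/4}\|_2=\|D^{1/4}v\|^2=N.$$
On the other hand $f_0=\sum_kd_k^{-1/2}\chi_{(0,d_k)}$ has $\|f_0\|_2^2=\sum_{k,l}2^{-|k-l|}\leq3N$. Given $0<t\leq1$, write $v=v'+v''$, where $v'$ retains the coordinates with $d_k\leq t$. Then
$$\|D^{1/2}v'\|^2+t\|v''\|^2=\int_0^tf_0.$$

Let $E_t$ have the norm $f\mapsto\int_0^tf^*$. From $x\leq2v'v'^*+2v''v''^*$ and \eqref{eq:bdd} we get $\|\widehat{x}\|_{E_t}\leq4\int_0^tf_0$. So any $f$ with $\|f\|_{E_t}\leq C\|\widehat{x}\|_{E_t}$ for all $t$ has $\|f\|_2\leq4C\sqrt{3N}$. This is not comparable to $N$.

The same example applies to the modified $K$-functional of \cite[\S4.3]{L}. Expanding $x=(v'+v'')(v'+v'')^*$ into four terms gives
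$$\widetilde{K}(x,t)\leq\big(\|D^{1/2}v'\|+\sqrt{t}\,\|v''\|\big)^2\leq2\int_0^tf_0$$
for all $t>0$. The Riesz--Fischer norm proposed there for $E=L^2$ is therefore at most $2\sqrt{3N}$ at $x$. It is not uniformly equivalent to Haagerup's norm.
\end{remark}

\section{Complex interpolation}\label{sec:interp}

Let $D_r$ be the dilation $f\mapsto f(\cdot/r)$, where $f$ is extended by zero and the result is restricted to $(0,1)$. The Boyd indices of $E$ lie in $(0,1)$ precisely when there are $C,\varepsilon>0$ with
\begin{equation}\label{eq:boyd}
\|D_{2^{-j}}\|_{E\to E}\leq C2^{-j\varepsilon},\qquad\|D_{2^j}\|_{E\to E}\leq C2^{j(1-\varepsilon)}\qquad(j\geq0).
\end{equation}
This property passes to $E'$, and it makes the operator $f\mapsto t^{-1}\int_0^tf^*$ bounded on $E$ \cite[\S3.5]{BS}. We identify a sequence $(\alpha_k)_{k\geq0}$ with the function equal to $\alpha_k$ on $I_k=(2^{-k-1},2^{-k}]$. In this section $C$ denotes constants that depend only on the function spaces involved.

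\begin{lemma}\label{lem:J}
Let $E$ satisfy \eqref{eq:boyd}. Suppose that $b=\sum_{k=0}^nu_k$, where $u_k\in\M$ and $\alpha_k>0$ satisfy
$$\sum_k\alpha_k^{-1}u_ku_k^*\leq\I,\qquad\|u_k\|_\nu^2\leq2^{-k}\alpha_k.$$
Put $\alpha_k=0$ for $k>n$. Then $\|\widehat{b^*b}\|_E\leq C\|\alpha\|_E$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:finite} with $\kappa_k=\sum_{j<k}\alpha_j$ and $b_k=\sum_{j<k}u_j$, for $0\leq k\leq n+1$. Keep the same formulas for larger $k$, where $\delta_k=0$. The Cauchy--Schwarz inequality gives
$$2^k\delta_k\leq\Big(\sum_{j\geq0}(2^{-j}\alpha_{k+j})^{1/2}\Big)^2\leq C\sum_{j\geq0}2^{-j(1-\varepsilon/2)}\alpha_{k+j}.$$
For $t\in I_k$ we have $g(t)\leq t^{-1}\int_0^tg\leq2^{k+1}\delta_k+\kappa_k$. Hence
$$g\leq C\sum_{j\geq0}2^{-j(1-\varepsilon/2)}D_{2^j}\alpha+\sum_{j\geq1}D_{2^{-j}}\alpha,$$
and \eqref{eq:boyd} yields $\|g\|_E\leq C\|\alpha\|_E$.
\end{proof}

Now let $E_0$ and $E_1$ satisfy \eqref{eq:boyd}, and let $0<\theta<1$. The Calder\'on product $E_\theta=E_0^{1-\theta}E_1^\theta$ \cite{Ca} is an r.i.\ space. It is separable if one of the $E_i$ is, and its K\"othe dual is $(E_0')^{1-\theta}(E_1')^\theta$ \cite{Lo}.

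\begin{lemma}\label{lem:family}
For every $E_\theta$-test $b$ there is a function $b(z)=\sum_{k=0}^nr_k^{z-\theta}u_k$, with $r_k>0$ and $u_k\in\M$, such that $b(\theta)=b$ and
$$\|\widehat{b(z)^*b(z)}\|_{E_i}\leq C\qquad\mbox{whenever }\re z=i\in\{0,1\}.$$
\end{lemma}

\begin{proof}
Let $\widehat{b^*b}\prec f$, with $f$ bounded and $\|f\|_{E_\theta}\leq1$, and let $w$ be an $f$-path for $bh^{1/2}$. Choose $f_i\geq0$ with $f\leq f_0^{1-\theta}f_1^\theta$ and $\|f_i\|_{E_i}\leq2$. As $E_i\neq L^\infty$, we may take both $f_i$ to be unbounded. Put
$$\alpha_k^{(i)}=2^k\int_0^{2^{-k}}f_i^*,\qquad\lambda_k=(\alpha_k^{(0)})^{1-\theta}(\alpha_k^{(1)})^\theta\quad(k\geq0),\qquad\lambda_{-1}=0.$$
Then $\|\alpha^{(i)}\|_{E_i}\leq C$, and $\lambda_k$ increases to infinity. By H\"older's inequality $\lambda_k\geq2^k\int_0^{2^{-k}}f$. It follows that $f\leq\lambda_k$ on $(2^{-k},1)$, and so $e_f(\lambda_k)\leq2^{-k}\lambda_k$. Also $e_f(0)\leq\lambda_0$.

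The increments $u_k=w_{\lambda_k}-w_{\lambda_{k-1}}$ therefore satisfy $\|u_k\|_\nu^2\leq6\cdot2^{-k}\lambda_k$. By \eqref{eq:incr} they also satisfy $\sum\lambda_k^{-1}u_ku_k^*\leq\I$. Choose $n$ with $\lambda_n\geq\|f\|_\infty$, so that $\sum_{k\leq n}u_k=w_{\lambda_n}=b$. Let $r_k=(\alpha_k^{(1)}/\alpha_k^{(0)})^{1/2}$. When $\re z=i$ we have $|r_k^{z-\theta}|^2=\alpha_k^{(i)}/\lambda_k$, and Lemma \ref{lem:J} applies with $\alpha_k=6\alpha_k^{(i)}$ for $k\leq n$.
\end{proof}

\begin{theorem}\label{thm:interp}
If $E_0$ and $E_1$ satisfy \eqref{eq:boyd} and one of them is separable, then $[E_0(\M),E_1(\M)]_\theta=E_\theta(\M)$ with equivalent norms. The constants do not depend on $(\M,\nu)$.
\end{theorem}

\begin{proof}
Write $\|\cdot\|_\theta$ for the interpolation norm. Let $a$ and $b$ be $E_\theta$-tests, with functions $a(z)$ and $b(z)$ from Lemma \ref{lem:family}. The function $z\mapsto h^{1/2}a(\bar z)^*b(z)h^{1/2}$ is analytic and bounded on the strip. By \eqref{eq:fact} its $E_i(\M)$-norm is at most $C$ on the line $\re z=i$. Hence $\|\widehat{a^*b}\|_\theta\leq C$.

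By Lemma \ref{lem:approx}, every $X\in E_\theta(\M)$ therefore admits an $X'$ with
$$\|X'\|_\theta\leq C\|X\|_{E_\theta}\qquad\mbox{and}\qquad\|X-X'\|_{E_\theta}\leq\tfrac12\|X\|_{E_\theta}.$$
Iterating this and summing the resulting series gives $\|X\|_\theta\leq C\|X\|_{E_\theta}$.

Conversely let $X=F(\theta)$, where $F$ is a function of norm at most $1$ in Calder\'on's class for the couple $(E_0(\M),E_1(\M))$. Let $a$ and $b$ be $E_\theta'$-tests, and apply Lemma \ref{lem:family} to the couple $(E_0',E_1')$. The bounded analytic function $z\mapsto\tr(F(z)a(\bar z)^*b(z))$ has modulus at most $C$ on both boundary lines, by Theorem \ref{thm:kothe}. The three lines theorem gives $|\tr(Xa^*b)|\leq C$. So $\|X\|_{E_\theta}\leq4\|X\|_{E_\theta}^\circ\leq4C$.
\end{proof}

Theorem \ref{main} is now proved. Applied to the classical Lorentz spaces it gives a type III Lorentz scale which contains Haagerup's spaces.

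\begin{corollary}
For $1<p<\infty$ and $1\leq q\leq\infty$ the spaces $L^{p,q}(\M)$ are Banach spaces, and $L^{p,p}(\M)$ is isomorphic to Haagerup's $L^p(\M)$ through the symmetric embedding. If $q<\infty$, then $L^{p,q}(\M)^*\cong L^{p',q'}(\M)$. If $1<p_0,p_1<\infty$ and $\min(q_0,q_1)<\infty$, then
$$[L^{p_0,q_0}(\M),L^{p_1,q_1}(\M)]_\theta=L^{p,q}(\M),\qquad\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},\quad\frac1q=\frac{1-\theta}{q_0}+\frac{\theta}{q_1}.$$
\end{corollary}

\section{Open questions}

We have worked with a state, which covers all algebras with separable predual. For a weight of infinite mass the natural parameter is an r.i.\ space on $(0,\infty)$. The notion of a path still makes sense there, but the spaces no longer lie inside $L^1(\M)$, and we have not established duality in that setting.

Our identifications hold up to absolute constants, which we have not tried to optimise. Is there an equivalent norm for which duality and the identification with Haagerup's spaces are both isometric? Finally, the restriction on the Boyd indices in Theorem \ref{thm:interp} comes from Lemmas \ref{lem:J} and \ref{lem:family}. Kosaki's theorem \cite{Ko} shows that it is unnecessary for the couple $(L^1,L^\infty)$. Can it be dropped altogether?

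\end{document}
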